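\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\M{\mathbf M}
\def\H{\mathcal H}
\def\Z{\mathcal Z}
\def\P{\mathcal P}
\def\Q{\mathcal Q}
\def\RR{\mathcal R}
\def\X{\mathfrak X}
\def\one{\mathbf 1}
\def\Mt{\tilde M}
\def\eps{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[The mountain pass theorem with fixed boundary]{A short proof of the mountain pass theorem for minimal hypersurfaces with fixed boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

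\begin{document}

\begin{abstract}
We give a short proof of Montezuma's theorem: in a compact manifold with strictly convex boundary, two homologous strictly stable minimal hypersurfaces with the same boundary force the existence of a third one. No min-max theory is quoted. The new hypersurface is found as a limit of closest pairs of points in two separate parts of a sublevel set of the mass. Its interior regularity comes from replacements in punctured domains, with no gluing or unique continuation.
\end{abstract}

\maketitle

\section{Introduction}

When a contour bounds two minimal surfaces that are local minima of the area, one expects it to bound a third one, of saddle type. For parametrized surfaces in Euclidean space, results of this kind go back to Morse and Tompkins \cite{MT} and Shiffman \cite{Sh}; see also \cite{JS}. For embedded hypersurfaces in any dimension, De Lellis and Ramic \cite{DR} found the third solution when the contour lies on a convex hypersurface and the two given solutions meet only along it and enclose a domain. Montezuma \cite{Mo} showed that it is enough for them to be homologous. Our purpose is to give a short proof of his theorem.

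\begin{thm}\label{thm-A}
Let $M^{n+1}$ be a compact oriented Riemannian manifold with strictly convex boundary, and let $\gamma^{n-1}\subset\partial M$ be a smooth, closed, oriented, embedded submanifold. Let $\Gamma_1\neq\Gamma_2$ be smooth, oriented, embedded, strictly stable minimal hypersurfaces with $\partial\Gamma_1=\partial\Gamma_2=\gamma$. Assume that they are homologous and that neither has a closed component.

Then $M$ contains an embedded minimal hypersurface $\Sigma$ with $\partial\Sigma=\gamma$, one of whose components lies neither in $\Gamma_1$ nor in $\Gamma_2$. The set $\sing(\Sigma)=\overline\Sigma\setminus\Sigma$ is disjoint from $\partial M$ and has Hausdorff dimension at most $n-7$.
\end{thm}

As in \cite{DR,Mo}, we take $n\geq2$, strict convexity means that the second fundamental form is positive definite, and a set of dimension at most $n-7$ is empty if $n\leq 6$. Closed components of $M$ play no role, and we discard them. The proof also recovers the inequality $\H^n(\Sigma)>\max_i\H^n(\Gamma_i)$ of \cite{Mo} when $\Sigma$ has no closed component. In a convex domain of Euclidean space the last two hypotheses are automatic, so we have the following consequence.

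\begin{cor}
Let $\Omega\subset\R^{n+1}$ be a compact domain with smooth, strictly convex boundary. If $\gamma\subset\partial\Omega$ bounds two distinct smooth, oriented, embedded, strictly stable minimal hypersurfaces in $\Omega$, then it bounds a third minimal hypersurface as in Theorem \ref{thm-A}.
\end{cor}

The proof in \cite{Mo} adapts the theory of Almgren and Pitts \cite{Pi} to currents with boundary. It involves discrete homotopies, three interpolation theorems, the pull-tight deformation, the combinatorial argument, Pitts' regularity theory, and the boundary curvature estimates of \cite{DR}. The paper \cite{DR} follows the same scheme in the framework of De Lellis and Tasnady \cite{DT}, and the Morse inequalities of \cite{MMN} are built on these theories. We use none of these results. Apart from basic geometric measure theory \cite{Si}, we quote three classical regularity theorems, on which the earlier proofs also depend: the interior regularity of area-minimizing hypersurfaces, the theorem of Schoen and Simon \cite{SS}, and Allard's boundary theorem \cite{Al}.

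We deduce Theorem \ref{thm-A} from a statement about local minimizers. Fix an integral current $T_0$ in $M$ with $\partial T_0=\gamma$. Let $\Z$ be its homology class, that is, the set of currents $T_0+\partial Q$ with $Q$ an integral $(n+1)$-current in $M$. The distance between two elements of $\Z$ is the mass of the unique $(n+1)$-current in $M$ bounded by their difference.

We call $(V,T)$ a \emph{minimal pair} if $T\in\Z$, $V$ is an integral varifold with $\|T\|\leq\|V\|$, and:
\begin{itemize}
\item $\spt\|V\|=\overline\Sigma$, where $\Sigma$ is a smooth embedded minimal hypersurface with $\partial\Sigma=\overline\Sigma\cap\partial M=\gamma$, and $\sing(\Sigma)$ is a closed set of dimension at most $n-7$;
\item $V$ and $T$ have multiplicity one on each component of $\Sigma$ with non-empty boundary. In particular, $T$ orients these components.
\end{itemize}

\begin{thm}\label{thm-B}
Let $M$ and $\gamma$ be as in Theorem \ref{thm-A}. Let $T_1$ be a strict local minimizer of the mass $\M$ in $\Z$, and suppose that $\M(T_2)\leq\M(T_1)$ for some other $T_2\in\Z$. Then there is a minimal pair $(V,T)$ with $\|V\|(M)>\M(T_1)$.
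\end{thm}

The proof has three steps.

\emph{Closest pairs.} Unless some local minimizer already solves the problem, the sublevel sets of $\M$ split canonically into two compact parts, up to a level at which the parts touch. Just below that level we take a closest pair of points, one in each part. These two currents take the place of a sweepout. A single cut and paste shows that one of them is almost minimizing. Closest pairs are used in numerical methods for saddle points, see Lewis and Pang \cite{LP}. The almost minimizing property, replacements, and the idea of playing two disjoint regions against each other are due to Almgren and Pitts.

\emph{Punctured replacements.} We replace the limit varifold in a domain from which small balls around finitely many points of its support have been removed. When the balls shrink and the points become dense, the replacements converge to a stable hypersurface that contains the original support. This gives interior regularity at once. We have not found this argument in the literature.

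\emph{Flux at the boundary.} We allow variations that move $\gamma$, and pay for the area that $\gamma$ sweeps out. This bounds the flux through $\gamma$ of the final varifold. The idea that a flux bound leaves room for only one sheet in a wedge is White's, and underlies the curvature estimates in \cite{DR}. Here it is applied once, to a tangent cone.

\subsection*{Organization}
Section \ref{sect-notation} contains the notation and the quoted theorems. Closest pairs are constructed in Section \ref{sect-pairs}, and a stationary varifold in Section \ref{sect-stationary}. Section \ref{sect-am} treats the almost minimizing property and interior regularity. In Section \ref{sect-B} we study the boundary and prove Theorem \ref{thm-B}. Theorem \ref{thm-A} is proved in Section \ref{sect-A}.

\section{Notation and classical results}\label{sect-notation}

In this section we describe $\Z$ as a space of functions, define the variations that we use, and state the regularity theorems. For currents and varifolds we follow \cite{Si}. The varifold of a current $T$ is $|T|$, and $\Theta(V,x)$ is the density of $\|V\|$ at $x$.

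\subsection{Currents as functions}
We regard $M$ as a domain in its double $\Mt$, to which the metric is extended smoothly. We identify $\Z$ with the set of integer-valued $u\in BV(\Mt)$ that vanish outside $M$, by
\[
T_u=T_0+\partial(u[\![\Mt]\!]).
\]
The distance in $\Z$ is then $\|u-v\|_1$, the $L^1$ distance. We write
\[
\M(u)=\M(T_u),\qquad \mu_u=\|T_u\|,\qquad \Z_c=\{u\in\Z:\M(u)\leq c\}.
\]
Each $\Z_c$ is compact, by the Poincar\'e inequality, compactness in $BV$, and lower semicontinuity of the mass.

Any two points of $\Z$ lie in a connected subset of $\Z_c$ if $c$ is large. To join $0$ to $u$, let $u_k=\max\{-k,\min\{u,k\}\}$ and let $\Omega_\tau$ be the sublevel sets of a Morse function on $\Mt$. The paths $\tau\mapsto u_k+(u_{k+1}-u_k)\one_{\Omega_\tau}$ join $u_k$ to $u_{k+1}$, and their total variation is at most $2|Du|(\Mt)+\sup_\tau\H^n(\partial\Omega_\tau)$. The closure of their union is the required set.

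\subsection{Variations}
Let $\X$ be the convex cone of smooth vector fields on $\Mt$ with $\langle X,\nu\rangle\geq0$ along $\partial M$, where $\nu$ is the inward normal. They need not vanish on $\gamma$. For an $n$-varifold $V$ in $M$, put
\[
D(V,X)=\delta V(X)+\int_\gamma|X|\,d\H^{n-1}.
\]
We say that $V$ is \emph{$\gamma$-stationary} if $D(V,X)\geq0$ for all $X\in\X$. Such a varifold is stationary in $\inte M=M\setminus\partial M$. By the divergence theorem, a smooth compact minimal hypersurface with boundary $\gamma$ is $\gamma$-stationary.

\begin{lemma}\label{flow}
For each $X\in\X$ there is a continuous map $(\tau,u)\mapsto u^\tau$ from $[0,1]\times\Z$ to $\Z$ such that $u^0=u$, $u^\tau=u$ outside $\spt X$, and
\[
\M(u^\tau)\leq\M(u)+\tau D(|T_u|,X)+C_X(1+\M(u))\tau^2 .
\]
Hence, if $|T_{u_j}|\to V$ and $D(V,X)<0$, there are $\eta,\tau_0>0$ such that
\begin{equation}\label{descent}
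\M(u_j^\tau)\leq\M(u_j)-\eta\tau\qquad\text{for $0\leq\tau\leq\tau_0$ and all large $j$.}
\end{equation}
\end{lemma}

\begin{proof}
The flow $\phi_\tau$ of $X$ maps $M$ into $M$ for $\tau\geq0$. Define $u^\tau[\![\Mt]\!]=(\phi_\tau)_\#(u[\![\Mt]\!])+\phi_\#([0,\tau]\times T_0)$. The homotopy formula gives
\[
T_{u^\tau}=(\phi_\tau)_\#T_u-\phi_\#([0,\tau]\times\gamma).
\]
The estimate follows by expanding the masses of the two terms.
\end{proof}

\subsection{Regularity theorems}
Let $U$ be an open subset of an oriented Riemannian $(n+1)$-manifold without boundary.

\begin{defi}
A varifold $V$ is \emph{regular} in $U$ if it is stationary and integral in $U$ and, outside a relatively closed set of dimension at most $n-7$, $U\cap\spt\|V\|$ is a smooth embedded hypersurface $\Sigma$ that satisfies the stability inequality
\[
\int_\Sigma(|A|^2+\Ric(N,N))f^2\leq\int_\Sigma|\nabla f|^2,\qquad f\in C^1_c(\Sigma).
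\]
Here $A$ is the second fundamental form and $N$ is a unit normal. Let $T$ be an integral current with no boundary in $U$. The pair $(V,T)$ is \emph{regular} in $U$ if, in addition, $\|T\|\leq\|V\|$ in $U$ and the multiplicities of $V$ and $T$ have the same parity along $\Sigma$.
\end{defi}

Both multiplicities are locally constant on $\Sigma$, by the constancy theorems \cite[26.27 and 41.1]{Si}.

\begin{thm}[{see \cite[\S37]{Si}}]\label{minimizing}
Suppose that an integral $n$-current has no boundary in $U$ and minimizes mass in a neighborhood of each point of $U$. Then its support in $U$ is a smooth embedded hypersurface outside a closed set of dimension at most $n-7$.
\end{thm}

\begin{thm}[Schoen and Simon \cite{SS}]\label{SS}
\leavevmode
\begin{enumerate}
\item[(a)] If the $V_k$ are regular in $U$ and $V_k\to V$, then $V$ is regular in $U$. Near each point where $\spt\|V\|$ is smooth, $\spt\|V_k\|$ consists for large $k$ of disjoint graphs, which converge smoothly. The metric may depend on $k$, provided it converges smoothly.
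\item[(b)] If $V$ is stationary in $U$ and regular in the complement of a finite set, then $V$ is regular in $U$.
\end{enumerate}
\end{thm}

See \cite{DT} for the form (a). Part (b) holds because the theorem of Schoen and Simon applies to singular sets of locally finite $\H^{n-2}$ measure (see also \cite[Section 1]{Wi}), and points have zero capacity when $n\geq2$. Both parts hold for pairs as well. Indeed, if $T_k\to T$ in (a), then $\|T\|\leq\|V\|$, and the multiplicities of $V$ and $T$ are the sums of the multiplicities, respectively signed multiplicities, of the graphs.

\begin{thm}[{Allard \cite[Sections 3 and 4]{Al}}]\label{allard}
Let $V$ be an integral varifold in $\Mt$ that is stationary in $\Mt\setminus\gamma$ and has $\|V\|(\gamma)=0$.
\begin{enumerate}
\item[(a)] The ratios $r^{-n}\|V\|(B_r(q))$, $q\in\gamma$, are uniformly bounded. Every tangent varifold $C$ at a point of $\gamma$ is a cone, and $x\in\pi$ for $C$-almost every $(x,\pi)$.
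\item[(b)] If a tangent varifold at $q\in\gamma$ is a half-hyperplane of multiplicity one, then near $q$ the varifold $V$ is a smooth hypersurface with boundary $\gamma$ and multiplicity one.
\end{enumerate}
\end{thm}

As usual, Allard's results are applied after embedding $\Mt$ isometrically in a Euclidean space, and smoothness follows from his $C^{1,\alpha}$ conclusion by elliptic regularity. We will use Theorem \ref{minimizing} in the following form.

\begin{lemma}\label{locmin}
Let $U\subset\inte M$ be open, $w\in\Z$ and $\delta>0$. Suppose that $\M(w')\geq\M(w)$ whenever $\|w'-w\|_1<\delta$ and $w'-w$ has compact support in $U$. Then $(|T_w|,T_w)$ is regular in $U$.
\end{lemma}

\begin{proof}
Let $S$ be an integral cycle supported in a small ball $B_r\subset\subset U$, with $\M(T_w+S)<\M(w)$. Then $\M(S)\leq2\M(w)$, so $S$ bounds a cone in $B_r$ of mass at most $Cr\M(w)$. This contradicts the hypothesis if $Cr\M(w)<\delta$. Thus Theorem \ref{minimizing} applies. Stationarity and stability follow by flowing $T_w$ along vector fields supported in $U$.
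\end{proof}

\section{Closest pairs}\label{sect-pairs}

In this section we find the mountain pass level and the two sequences that approach it. Let $T_1=T_{u_*}$ be as in Theorem \ref{thm-B}, and put $c_0=\M(u_*)$. Through the end of Section \ref{sect-am} we assume that
\begin{equation}\label{H}
\text{no local minimizer of $\M$ in $\Z$ has mass larger than $c_0$.}
\end{equation}

\subsection{Splitting the sublevel sets}
For $c\geq c_0$, a \emph{splitting} of $\Z_c$ is a partition into two compact sets $\P,\Q$ with $\P\cap\Z_{c_0}=\{u_*\}$. Note that $\Q$ contains $T_2$.

\begin{lemma}\label{splitting}
There is $W\in(c_0,\infty)$ such that, for $c_0\leq c<W$, the set $\Z_c$ has a unique splitting $(\P_c,\Q_c)$. Both parts increase with $c$, and $\dist(\P_c,\Q_c)\to0$ as $c\nearrow W$.
\end{lemma}

\begin{proof}
The set $\Z_{c_0}$ has a splitting because $u_*$ is isolated in it. A splitting restricts to all lower levels. It also extends to slightly higher levels, since by compactness any neighborhood of $\Z_c$ contains $\Z_{c'}$ for some $c'>c$. For large $c$ there is no splitting, since $T_1$ and $T_2$ lie in a connected subset of $\Z_c$. So the levels that have a splitting form an interval $[c_0,W)$.

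Given two splittings of $\Z_c$, the symmetric difference of their first parts is compact, open in $\Z_c$, and disjoint from $\Z_{c_0}$. If it were not empty, a point of least mass in it would be a local minimizer in $\Z$, contrary to \eqref{H}. This proves uniqueness, and monotonicity follows.

By \eqref{H}, every point of mass $W$ is a limit of points of smaller mass. Hence the closures of $\bigcup_c\P_c$ and $\bigcup_c\Q_c$ cover $\Z_W$. They must intersect, because $\Z_W$ has no splitting.
\end{proof}

Write $\P=\bigcup_c\P_c$ and $\Q=\bigcup_c\Q_c$, so that $\P\cap\Z_c=\P_c$ and $\Q\cap\Z_c=\Q_c$. Since $\dist(\P_c,\Q_c)>0$ for each $c<W$, we have the following principle.
\begin{equation}\label{gap}
\parbox{0.85\textwidth}{For each $\eta>0$ there is $\delta(\eta)>0$ such that no finite sequence in $\Z_{W-\eta}$ with steps shorter than $\delta(\eta)$ goes from $\P$ to $\Q$.}
\end{equation}

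Fix $c_j\nearrow W$, and choose $u_j\in\P_{c_j}$ and $v_j\in\Q_{c_j}$ with
\[
\|u_j-v_j\|_1=\dist(\P_{c_j},\Q_{c_j})=:\delta_j .
\]
Then $\delta_j>0$ and $\delta_j\to0$. From now on the two sequences play symmetric roles.

\subsection{Cut and paste}
Because the pair is closest, nothing is gained by mixing its two members.

\begin{lemma}\label{between}
We have $\M(u_j)=\M(v_j)=c_j$. Moreover, $\M(w)\geq c_j$ for every $w\in\Z$ that agrees at almost every point with $u_j$ or with $v_j$.
\end{lemma}

\begin{proof}
A point at distance less than $\delta_j$ from both $u_j$ and $v_j$ lies in neither $\P_{c_j}$ nor $\Q_{c_j}$, so its mass exceeds $c_j$. This applies to $u_j\pm\one_B$, where $B$ is a small ball centered at a density point of $\{\pm(v_j-u_j)\geq1\}$; such a point exists for one choice of sign. Thus $c_j<\M(u_j)+\H^n(\partial B)$. Shrinking $B$ gives $\M(u_j)=c_j$, and likewise $\M(v_j)=c_j$.

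For $w$ as in the statement, $\|w-u_j\|_1+\|w-v_j\|_1=\delta_j$. So either $w\in\{u_j,v_j\}$ or the first observation applies to $w$.
\end{proof}

\begin{lemma}\label{paste}
Let $K'\subset M$ be compact, $d=\dist(\cdot,K')$ and $r>0$. There are $r_j\in(r,2r)$ and $\eps_j\to0$ with the following properties. Put $O_j=\{d<r_j\}$, and let $a*b$ be the function equal to $a$ outside $O_j$ and to $b$ in $O_j$.
\begin{enumerate}
\item[(a)] $|\mu_{u_j}(O_j)-\mu_{v_j}(O_j)|\leq\eps_j$.
\item[(b)] If $a,b\in\Z$, $a=u_j$ on $\{d<3r\}$, and $b=v_j$ outside $K'$, then $a*b\in\Z$ and
\[
\M(a*b)\leq\M(a)+\M(b)-c_j+2\eps_j .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r_j$ so that the slice $\sigma_j$ of $(v_j-u_j)[\![\Mt]\!]$ by $\{d=r_j\}$ has mass at most $\eps_j=2\delta_j/r$. For $a,b$ as in (b), we have $T_{a*b}=T_a\llcorner O_j^c+T_b\llcorner O_j+\sigma_j$. Therefore
\begin{align*}
\M(a*b)&\leq\mu_a(O_j^c)+\mu_b(O_j)+\eps_j\\
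&=\M(a)+\M(b)-\mu_{u_j}(O_j)-\mu_{v_j}(O_j^c)+\eps_j .
\end{align*}
Lemma \ref{between} and the same slicing formula give
\[
c_j\leq\M(v_j*u_j)\leq\mu_{u_j}(O_j)+\mu_{v_j}(O_j^c)+\eps_j .
\]
Together these prove (b). Since $\M(v_j)=c_j$, the last inequality also says that $\mu_{v_j}(O_j)\leq\mu_{u_j}(O_j)+\eps_j$. By symmetry we get (a).
\end{proof}

\section{Stationarity}\label{sect-stationary}

We now extract a $\gamma$-stationary varifold from the two sequences. After passing to a subsequence, $u_j$ and $v_j$ converge to the same $u\in\Z$, and $|T_{u_j}|\to V_1$, $|T_{v_j}|\to V_2$ as varifolds. Lemma \ref{paste}(a), with $r\to0$, shows that $\|V_1\|$ and $\|V_2\|$ agree on compact sets. We denote this common measure by $\mu$. It satisfies $\mu(M)=W$ and $\mu_u\leq\mu$.

\begin{prop}\label{stationary}
There is a $\gamma$-stationary varifold $V$ with $\|V\|=\mu$.
\end{prop}

\begin{proof}
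Suppose that $D(V_1,X)<0$ and $D(V_2,X)<0$ for some $X\in\X$. Then \eqref{descent} holds for both sequences. For large $j$, the paths $u_j^\tau$ and $v_j^\tau$, $0\leq\tau\leq\tau_0$, stay in $\Z_{c_j}$. Hence they stay in $\P$ and in $\Q$, respectively. Their endpoints lie in $\Z_{W-\eta\tau_0}$ and both converge to $u^{\tau_0}$. This contradicts \eqref{gap}.

The functions $D(V_i,\cdot)$ are convex, so the set
\[
\{(\alpha_1,\alpha_2)\in\R^2:\ \text{for some }X\in\X,\ \alpha_i\geq D(V_i,X)\text{ for }i=1,2\}
\]
is convex. We have just seen that it misses the open negative quadrant. A separating line gives $\lambda\in[0,1]$ with $\lambda D(V_1,X)+(1-\lambda)D(V_2,X)\geq0$ for all $X\in\X$. Take $V=\lambda V_1+(1-\lambda)V_2$.
\end{proof}

\section{The almost minimizing property}\label{sect-am}

In this section we prove that $(V,T_u)$ is regular in the interior of $M$. We first show that one of the two sequences is almost minimizing. We then construct replacements, and finally apply them in punctured domains.

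\subsection{Two disjoint regions}
A \emph{$j$-chain} is a finite sequence in $\Z_{c_j}$ with steps shorter than $\delta_j$. It cannot pass between $\P$ and $\Q$. For a compact set $K\subset M$, consider the $j$-chains that start at $u_j$ and whose terms all agree with $u_j$ outside $K$. Let $\RR_j(K)$ be the set of their endpoints. It is closed in $\Z_{c_j}$, hence compact. Put
\[
m_j(K)=\min_{\RR_j(K)}\M\leq c_j,
\]
and define $m_j'(K)$ in the same way from $v_j$. These numbers do not increase when $K$ is enlarged. We say that $\{u_j\}$ is \emph{almost minimizing in $K$} if $m_j(K)\to W$.

\begin{lemma}\label{two}
If $K,K'\subset M$ are compact and disjoint, then
\[
\max\{m_j(K),m_j'(K')\}\to W .
\]
\end{lemma}

\begin{proof}
Otherwise there is $\eta>0$ such that, for infinitely many $j$, there are $j$-chains $u_j=a_0,\dots,a_k$ and $v_j=b_0,\dots,b_l$, varying only in $K$ and in $K'$ respectively, with $\M(a_k),\M(b_l)\leq W-2\eta$. Apply Lemma \ref{paste} with $3r<\dist(K,K')$, and consider the sequence
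\[
a_k,\quad a_k*b_0,\ a_k*b_1,\ \dots,\ a_k*b_l,\quad a_{k-1}*b_l,\ \dots,\ a_0*b_l,\quad b_l .
\]
It goes from $\P$ to $\Q$. Its steps have length at most $\delta_j$; for the first and the last this holds because $\|u_j-v_j\|_1=\delta_j$. By Lemma \ref{paste}(b), every term has mass at most $W-2\eta+2\eps_j$. For large $j$ this contradicts \eqref{gap}.
\end{proof}

\begin{cor}\label{alternative}
After passing to a subsequence and possibly exchanging $u_j$ and $v_j$, one of the following holds.
\begin{enumerate}
\item[(i)] Every point of $M$ has a compact neighborhood in $M$ in which $\{u_j\}$ is almost minimizing.
\item[(ii)] There is $p\in M$ such that $\{u_j\}$ is almost minimizing in every compact subset of $M\setminus\{p\}$.
\end{enumerate}
\end{cor}

\begin{proof}
If (i) fails at $p$, Lemma \ref{two} gives $\limsup_j m_j'(M\setminus B_{1/i}(p))=W$ for every $i$. Choose $j_1<j_2<\cdots$ with $m'_{j_i}(M\setminus B_{1/i}(p))>W-1/i$. Then $\{v_{j_i}\}$ satisfies (ii).
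\end{proof}

\subsection{Replacements}
Suppose that $\{u_j\}$ is almost minimizing in $K$. Let $K^\circ\subset\inte M$ be the interior of $K$ in $\Mt$.

\begin{lemma}\label{replacement}
For every open set $U\subset\subset K^\circ$ there are a varifold $V'$ in $M$ and $u'\in\Z_W$ such that:
\begin{enumerate}
\item[(a)] $V'$ is stationary in $K^\circ$, $\|V'\|(M)=W$, and $\mu_{u'}\leq\|V'\|$;
\item[(b)] $\|V'\|=\mu$ and $u'=u$ outside $\overline U$;
\item[(c)] $(V',T_{u'})$ is regular in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_j$ minimize $\M$ in $\RR_j(\overline U)\subset\RR_j(K)$, and let $(V',u')$ be a subsequential limit of $(|T_{w_j}|,w_j)$. Then (b) is clear, $\mu_{u'}\leq\|V'\|$, and $\|V'\|(M)=W$ because $m_j(K)\leq\M(w_j)\leq c_j$. A competitor of smaller mass within distance $\delta_j$ of $w_j$ would prolong the chain that leads to $w_j$. So $w_j$ satisfies the hypothesis of Lemma \ref{locmin}, and (c) follows from Theorem \ref{SS}(a).

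Suppose that $\delta V'(X)<0$ for some $X$ with support in $K^\circ$. By \eqref{descent}, a fine subdivision of the path $w_j^\tau$ shows that $w_j^{\tau_0}\in\RR_j(K)$. Hence $m_j(K)\leq W-\eta\tau_0$ along a subsequence, a contradiction.
\end{proof}

\subsection{Interior regularity}
The next proposition takes the place of Pitts' regularity theory.

\begin{prop}\label{interior}
If $\{u_j\}$ is almost minimizing in $K$, then $(V,T_u)$ is regular in $K^\circ$.
\end{prop}

\begin{proof}
Fix an open set $U\subset\subset K^\circ$ with $\mu(\partial U)=0$ and $\mu(U)>0$. Let $x_1,x_2,\dots$ be dense in $U\cap\spt\mu$. For $k\geq1$ and small $r>0$, let $(V_{k,r},u_{k,r})$ be given by Lemma \ref{replacement} for the punctured domain
\[
U_{k,r}=U\setminus\big(\overline B_r(x_1)\cup\dots\cup\overline B_r(x_k)\big).
\]
Passing to subsequences, let $(V_k,u^*_k)$ be a limit of these pairs as $r\to0$, and let $(V^*,u^*)$ be a limit of $(V_k,u^*_k)$ as $k\to\infty$. Properties (a) and (b) of Lemma \ref{replacement}, for the set $U$, pass to both limits. By Theorem \ref{SS}, the pair $(V_k,T_{u^*_k})$ is regular in $U\setminus\{x_1,\dots,x_k\}$, hence in $U$. So $(V^*,T_{u^*})$ is regular in $U$ as well.

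We claim that
\begin{equation}\label{density}
\Theta(V^*,x_i)\geq\max\{1,\Theta(V,x_i)\}\qquad\text{for every }i.
\end{equation}
Let $k\geq i$. Since $\|V_{k,r}\|=\mu$ in $B_r(x_i)$, we have $\Theta(V_{k,r},x_i)=\Theta(V,x_i)$ and $x_i\in\spt\|V_{k,r}\|$. A non-zero stationary varifold cannot have compact support in a small ball, where the squared distance to the center is strictly convex. Therefore $\spt\|V_{k,r}\|$ meets the sphere $\partial B_{2r}(x_i)\subset U_{k,r}$. At a point of the intersection the density is at least $1$, because $V_{k,r}$ is regular there. By the monotonicity formula, the density of a stationary varifold is upper semicontinuous jointly in the varifold and the point. Letting $r\to0$ and then $k\to\infty$ gives \eqref{density}.

By \eqref{density}, $U\cap\spt\mu\subset\spt\|V^*\|$. Let $\Sigma^*$ be the smooth part of $U\cap\spt\|V^*\|$. The singular part is $\H^n$-null, hence $\mu$-null by the monotonicity formula for $V$. The constancy theorem \cite[41.1]{Si} now shows that, in $U$, the varifold $V$ is a sum of constant multiples of the components of $\Sigma^*$. A component with positive coefficient is relatively open in $\spt\mu$, so it contains some $x_i$. By \eqref{density}, that coefficient is at most the multiplicity of $V^*$. Thus $\mu\leq\|V^*\|$ in $U$. The same is true on $\partial U$ and outside $\overline U$. Both measures have total mass $W$, so $\mu=\|V^*\|$, and $V=V^*$ in $U$. As $U$ is arbitrary, $V$ is regular in $K^\circ$.

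It remains to compare parities. Near a smooth point of $K^\circ\cap\spt\mu$, choose coordinates in which $\spt\mu$ is a hyperplane, and take for $U$ a small coordinate ball centered at the point. Both $T_u$ and $T_{u^*}$ are supported in $\spt\mu$. So, in a slightly larger ball, $u-u^*$ is constant on each side of the hyperplane. It vanishes outside $\overline U$, hence $u=u^*$. Therefore $(V,T_u)=(V^*,T_{u^*})$ in $U$, and this pair is regular.
\end{proof}

In case (ii) of Corollary \ref{alternative}, the pair $(V,T_u)$ is thus regular in $\inte M\setminus\{p\}$. It is then regular in $\inte M$, by Proposition \ref{stationary} and Theorem \ref{SS}(b). So in both cases
\begin{equation}\label{locreg}
\parbox{0.85\textwidth}{every point of $M$ has a neighborhood $G$ such that $(V,T_u)$ is regular in $G\cap\inte M$.}
\end{equation}

\section{Boundary regularity and proof of Theorem \ref{thm-B}}\label{sect-B}

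In this section we show that $\gamma$-stationarity and \eqref{locreg} imply regularity at the boundary. Let $t$ be the distance to $\partial M$. Near $\gamma$, let $s$ be the signed distance to $\gamma$ within $\partial M$, extended to be constant along the geodesics normal to $\partial M$. Put $\rho=\sqrt{s^2+t^2}$. The conclusions of the first lemma are known from \cite{DR}; we include a short proof.

\begin{lemma}\label{wedge}
Let $V$ be $\gamma$-stationary. Then $\partial M\cap\spt\|V\|\subset\gamma$ and $\|V\|(\gamma)=0$. Moreover, there is $\kappa>0$ such that $t\geq\kappa|s|$ on $\spt\|V\|$ near $\gamma$.
\end{lemma}

\begin{proof}
By the convexity of $\partial M$, the function $t^2-t$ is strictly convex on a thin collar $\{0\leq t\leq t_0\}$. Let $h$ be smooth and vanish on $\gamma$. For small $\kappa>0$, the function $f=t^2-t+\kappa h$ is strictly convex on the collar, is negative on $\{t=t_0\}$, and has $\partial_tf<0$ on $\partial M$. Let $\zeta$ be smooth and non-decreasing, and vanish exactly on $(-\infty,0]$. The field $X=-\zeta(f)\nabla f$, extended by zero to the rest of $M$, belongs to $\X$ and vanishes on $\gamma$. Where $f>0$, its divergence on every $n$-plane is negative. Since $\delta V(X)\geq0$, we get $f\leq0$, and so $\kappa h\leq t$, on the part of $\spt\|V\|$ in the collar. Taking $h>0$ off $\gamma$ gives the first claim. Taking $h=\pm s$ near $\gamma$ gives the last.

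Now let $X=-\chi(\rho/\eps)(s\partial_s+t\partial_t)$, where $\chi$ is a cutoff that equals $1$ near $0$ and vanishes on $[1,\infty)$. This field is tangent to $\partial M$ and vanishes on $\gamma$, and $|\nabla X|$ is bounded independently of $\eps$. At points of $\gamma$, its divergence on every $n$-plane is at most $-1$. Hence $\|V\|(\gamma)\leq C\|V\|(\{0<\rho<\eps\})$, which tends to $0$ with $\eps$.
\end{proof}

\begin{prop}\label{boundary}
If $V$ is $\gamma$-stationary, $u\in\Z$, and \eqref{locreg} holds, then $(V,T_u)$ is a minimal pair.
\end{prop}

\begin{proof}
By Lemma \ref{wedge}, $V$ is integral, $\mu_u\leq\|V\|$, and Theorem \ref{allard} applies. Since $\partial T_u=\gamma$, it suffices to find at each $q\in\gamma$ a tangent varifold that is a half-hyperplane of multiplicity one.

Complete $s,t$ to coordinates centered at $q$ that are orthonormal at $q$, and put $\ell=\{s=t=0\}\subset\R^{n+1}$. Along a subsequence, the dilations of $(V,T_u)$ converge to a cone $C$ and a current $S$ with $\partial S=\ell$ and $\|S\|\leq\|C\|$. The cone is supported in the wedge $\{t\geq\kappa|s|\}$, and $\|C\|(\ell)=0$ by the mass bounds of Theorem \ref{allard}(a). By Theorem \ref{SS}(a), the pair $(C,S)$ is regular in $\{t>0\}$. Since $\gamma$-stationarity is scale invariant,
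\begin{equation}\label{flux}
\delta C(X)+\int_\ell|X|\geq0
\end{equation}
for all compactly supported $X$ with $\langle X,\partial_t\rangle\geq0$ on $\{t=0\}$.

\emph{The cone is a union of half-hyperplanes} (compare \cite[5.1]{Al}). Let $\theta=\arctan(s/t)$ and let $R=t\partial_s-s\partial_t=\rho^2\nabla\theta$ be the rotation field around $\ell$. Put $X=\chi(|x|)\theta R$, with $\chi\geq0$ a cutoff as above. The field $R$ is Killing and orthogonal to $x$. So, for every $n$-plane $\pi$ that contains $x$,
\[
\dv_\pi X=\chi(|x|)\,\rho^2|\nabla^\pi\theta|^2 .
\]
We have $|X|=O(\rho)$, $|\nabla X|$ is bounded, and $\|C\|(\ell)=0$. Cutting $X$ off near $\ell$ therefore gives $\int\dv_\pi X\,dC=0$. Hence $\theta$ is locally constant on the smooth part of $\spt\|C\|$. By the constancy theorem, $C$ is a finite sum of half-hyperplanes bounded by $\ell$. We list them with multiplicity, and write $e_1,\dots,e_m$ for their inward unit conormals along $\ell$. We order them so that their angles satisfy
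\[
-\pi/2<\theta_1\leq\dots\leq\theta_m<\pi/2 .
\]

\emph{There is only one.} Orient each half-hyperplane so that its boundary is $\ell$. Since $\partial S=\ell$, the multiplicities of $S$ on the distinct half-hyperplanes add up to $1$. They have the same parities as those of $C$, so $m=2k+1$ is odd. Apply \eqref{flux} to $X=\chi(|x|)e_{k+1}$. This gives $\sum_i\langle e_i,e_{k+1}\rangle\leq1$, that is,
\[
\sum_{i=1}^k\big(\cos(\theta_{k+1}-\theta_i)+\cos(\theta_{k+1+i}-\theta_{k+1})\big)\leq0 .
\]
Each summand has the form $\cos\alpha+\cos\beta$ with $\alpha,\beta\geq0$ and $\alpha+\beta<\pi$, so it is positive. Thus $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Suppose first that some local minimizer $w$ has mass larger than $\M(T_1)$. Then $|T_w|$ is $\gamma$-stationary by Lemma \ref{flow}, and $(|T_w|,T_w)$ is regular in $\inte M$ by Lemma \ref{locmin}. By Proposition \ref{boundary}, it is the required minimal pair.

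Otherwise \eqref{H} holds. Then Proposition \ref{stationary} and \eqref{locreg} show that Proposition \ref{boundary} applies to the pair $(V,T_u)$ of Section \ref{sect-stationary}. Its mass is $\|V\|(M)=W>\M(T_1)$.
\end{proof}

\section{Proof of Theorem \ref{thm-A}}\label{sect-A}

To apply Theorem \ref{thm-B}, we need to know that strict stability implies strict local minimality in $\Z$. This goes back to White \cite{Wh}; for flat neighborhoods see \cite{MR,DR,IM}. For completeness we give a proof by calibration.

\begin{lemma}\label{strict}
Let $\Gamma=T_u\in\Z$ be a smooth, compact, embedded, strictly stable minimal hypersurface with multiplicity one and no closed component. Then $u$ is a strict local minimizer of $\M$.
\end{lemma}

\begin{proof}
Let $\mathcal L=\Delta+|A|^2+\Ric(N,N)$ be the Jacobi operator. By strict stability and the maximum principle, the problem $\mathcal L\varphi=-1$, $\varphi|_\gamma=1$, has a positive solution. By Lemma \ref{wedge}, $\Gamma$ meets $\partial M$ only along $\gamma$, and transversally. Extend $\Gamma$ and $\varphi$ slightly across $\partial M$, and let $(x,z)$ be Fermi coordinates around the extension. At points of $M$ we have $\dist(x,\Gamma)=O(|z|)$, so the mean curvature at $x$ is $O(z^2)$.

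Put $Y=\nabla\log\varphi$. Let $\Pi(x,z)$ be the image of $x$ under the flow of $Y$ at time $z^2/2$, and let $\omega$ be the pull-back by $\Pi$ of the volume form $\omega_0$ of the extended hypersurface. Then $\omega$ is closed, and
\[
\omega=\big(1+\tfrac{z^2}2\dv Y+O(z^4)\big)\big(\omega_0+z\,dz\wedge\iota_Y\omega_0\big).
\]
At points of $M$, the area element of the level sets of $z$ is $1-\frac{z^2}2(|A|^2+\Ric(N,N))+O(|z|^3)$. Since $\dv Y+|Y|^2=\Delta\varphi/\varphi$, we find
\[
|\omega|=1+\frac{z^2}2\,\frac{\mathcal L\varphi}{\varphi}+O(|z|^3)=1-\frac{z^2}{2\varphi}+O(|z|^3).
\]
So there is a cutoff $\psi$, equal to $1$ near $\Gamma$, such that $|\psi\omega|<1$ on $M\setminus\Gamma$.

Let $G\subset\Mt$ be a smooth open set that contains $\spt d\psi$ and whose closure misses $\Gamma$. Let $v\in\Z$ and $w=v-u$. Then $T_v(\psi\omega)=\M(u)+\int w\,d\psi\wedge\omega$, so
\[
\M(v)-\M(u)\geq\int(1-|\psi\omega|)\,d\mu_v-C\int_G|w| .
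\]
The function $w$ is integer-valued, so the volume of $\{w\neq0\}$ is at most $\|w\|_1$. If this is small, the H\"older and Sobolev--Poincar\'e inequalities in the components of $G$ give
\[
\int_G|w|\leq C\|w\|_1^{1/(n+1)}|Dw|(G)=C\|w\|_1^{1/(n+1)}\mu_v(G).
\]
On $G\cap M$, the function $1-|\psi\omega|$ has a positive lower bound. Hence
\[
\M(v)-\M(u)\geq\frac12\int(1-|\psi\omega|)\,d\mu_v
\]
for $v$ close to $u$. The right side is positive unless $T_v$ is supported in $\Gamma$. In that case the cycle $T_v-\Gamma$ vanishes by the constancy theorem, because $\Gamma$ has no closed component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Take $T_0=\Gamma_1$. Let $\mathcal S$ be the set of currents in $\Z$ that are sums of pairwise disjoint components of $\Gamma_1$ and $\Gamma_2$, each with coefficient $\pm1$. This set is finite and contains $\Gamma_1$ and $\Gamma_2$. Let $T_1\in\mathcal S$ have the largest mass. By Lemma \ref{strict}, it is a strict local minimizer. Theorem \ref{thm-B} gives a minimal pair $(V,T)$, with hypersurface $\Sigma$, such that
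\begin{equation}\label{larger}
\|V\|(M)>\max_{\mathcal S}\M .
\end{equation}
It remains to show that some component of $\Sigma$ lies neither in $\Gamma_1$ nor in $\Gamma_2$.

Suppose not, and put $Z=\sing(\Sigma)$. Each component of $\Sigma$ is then an open and closed subset of $\Gamma'\setminus Z$, for some component $\Gamma'$ of $\Gamma_1$ or $\Gamma_2$. Since $\H^{n-1}(Z)=0$, the set $\Gamma'\setminus Z$ is connected, so the component equals $\Gamma'\setminus Z$. In particular it has non-empty boundary, and $V$ and $T$ have multiplicity one on it.

Two different hypersurfaces $\Gamma',\Gamma''$ that arise in this way can meet only in $Z$. Suppose that they meet at $x$. A small disk of $\Gamma''$ around $x$ remains connected when $Z$ is removed, so it lies on one side of $\Gamma'$. By the strong maximum principle the two hypersurfaces coincide near $x$, which is impossible. So they are disjoint. Therefore $T\in\mathcal S$ and $\|V\|(M)=\M(T)$, contrary to \eqref{larger}.

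Finally, if $\Sigma$ has no closed component, then $\H^n(\Sigma)=\|V\|(M)$, and \eqref{larger} gives the area inequality stated in the introduction.
\end{proof}

\end{document}
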